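\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\K}{\mathrm{K}}

\title{Kontsevich integrals and PBW algebras without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a polynomial Poisson bivector $\alpha$, Shoikhet attached an algebra with
generators $x_1,\dots,x_n$ and relations $x_ix_j-x_jx_i=R_{ij}(\hbar)$, where
the $R_{ij}$ are sums of Kontsevich integrals. He proved that this algebra has
the Poincar\'e--Birkhoff--Witt (PBW) property. We give a direct proof of his
theorem. One application of Stokes' formula gives a Jacobi identity for the
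relations, and one averaging over the symmetric group turns this identity into
the PBW property. The proof uses neither the formality theorem, nor Hochschild
complexes, nor Koszul resolutions.
\end{abstract}

\section*{Introduction}

\subsection{}
Let $V$ be a complex vector space with basis $x_1,\dots,x_n$, and let $\alpha$
be a Poisson bivector on $V^*$ with polynomial components
$\alpha_{ij}=-\alpha_{ji}\in S(V)$. We sum over repeated coordinate indices.
The Poisson condition says that the antisymmetrization of
$\alpha_{mi}\partial_m\alpha_{jk}$ in $i,j,k$ is zero.

Suppose we are given elements of $T(V)[[\hbar]]$ of the form
\begin{equation}\label{rel}
r_{ij}=[x_i,x_j]-R_{ij},\qquad R_{ij}=-R_{ji}\in\hbar\,T(V)[[\hbar]].
\end{equation}
Let $I$ be the ideal of all series $\sum_{N\ge0}\hbar^Nc_N$ in which each $c_N$
is a finite linear combination of products $a\,r_{ij}\,b$, with $a,b$ words in
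the generators. Put $A=T(V)[[\hbar]]/I$, so that $A/\hbar A=S(V)$. One calls
$A$ a \emph{PBW algebra} if
\[
\gr A=\bigoplus_{N\ge0}\hbar^NA/\hbar^{N+1}A\simeq S(V)[\hbar]
\]
as graded $\C[\hbar]$-algebras. Allowing only finite sums in the definition of
the ideal would not change any $A/\hbar^NA$, and so would not change $\gr A$.

In [Sh07], Shoikhet defined series
$R_{ij}=\hbar\,\Sym(\alpha_{ij})+\mathcal O(\hbar^2)$ by Kontsevich integrals,
where $\Sym\colon S(V)\to T(V)$ is symmetrization. His main theorem [Sh07,
Section 2.6] states that the resulting algebra $A_\alpha$ is a PBW algebra. We
prove this theorem here, for the same relations and for every polynomial
$\alpha$.

\subsection{}
The original proof starts from Kontsevich's formality theorem [K97], in its
graded version [CF], for the odd space $V[1]$. It transfers a Maurer--Cartan
element from the Hochschild complex of $\Lambda(V^*)$ to the derivations of a
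cobar complex. It then uses the acyclicity of this complex, which expresses the
Koszul property of $S(V)$, and a semicontinuity lemma for cohomology. Calaque,
Felder and Rossi [CFR] obtain the theorem again by identifying $A_\alpha$ with
the Kontsevich star-algebra, by means of the formality theorem for two branes
[CFFR]. The recent paper [CLS] extends the two-brane method to spaces with
commutation factors.

\subsection{}
Our proof is organized around a single condition:
\begin{equation}\label{jac}
[x_i,r_{jk}]+[x_j,r_{ki}]+[x_k,r_{ij}]\in\hbar I\qquad\text{for all }i,j,k.
\end{equation}
Section 2.1 shows by an elementary argument that \eqref{jac} implies the PBW
property. If the formality theorem is granted, as it is in [Sh07], then
\eqref{jac} is immediate and Section 2.1 is the whole proof.

We do not grant it. In Sections 2.2 and 2.3 we obtain \eqref{jac} directly from
Stokes' formula, which takes much less than a proof of formality. There the
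boundary faces must be matched, with signs, against the Schouten and
Gerstenhaber brackets in all degrees. Here every face on which points collide
in the upper half-plane contributes zero by itself. The faces on which points
collide on the real line add up to multiples of the relations $r_{ij}$. Apart
from textbook facts, we quote only the description of the compactified
configuration spaces, which is stated in Section 1.1.

\subsection{}
The tools have earlier sources. The use of Stokes' formula on configuration
spaces and the vanishing lemma of Section 2.2 are due to Kontsevich [K97], and
our Section 2.3 is a specialization of his method. The proof of the vanishing
lemma follows Khovanskii [Kh]. Sums over graphs are written as generating
functions in [CF] and [CFFR], among other places.

That a condition in three indices suffices for the PBW property is also known.
The closest statement is in [Sh13], where it rests on the Koszul resolution.
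For versions based on Bergman's diamond lemma [B], see [PV] and [BW]. Our proof
in Section 2.1 adapts an argument with the symmetric group from the classical
PBW theorem; see Higgins [H]. What we add is the direct passage from the
integrals to \eqref{jac}, and with it a proof of Shoikhet's theorem that needs
no homological algebra.

\section{The main construction}

\subsection{Configuration spaces}
For $2p+q\ge2$, consider configurations of $p$ distinct points $z_1,\dots,z_p$
in the upper half-plane and $q$ real points $t_1<\dots<t_q$. Let $C_{p,q}$ be
their space modulo the maps $z\mapsto b+\varepsilon z$, with $b\in\R$ and
$\varepsilon>0$. It has dimension $2p+q-2$. Orient the space of configurations
by the complex orientations of the $z_u$ and by $dt_1\cdots dt_q$. Define the
orientation $o_{p,q}$ of $C_{p,q}$ by writing this orientation as
$db\,d\varepsilon\,o_{p,q}$. Then $C_{0,2}$ is a positive point, and $C_{1,q}$,
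normalized by $z_1=\sqrt{-1}$, is oriented by $dt_1\cdots dt_q$.

For $s\ge2$, let $C_s$ be the space of $s$ distinct points of $\C$ modulo
translations and positive dilations. It has dimension $2s-3$.

For each point $w\ne z_u$ of a configuration there is a closed $1$-form on
$C_{p,q}$,
\[
\omega(z_u,w)=\frac1{2\pi}\,d\arg\frac{w-z_u}{w-\bar z_u}.
\]

We use the following facts from [K97, Sections 5, 6.2 and 6.4]. The spaces
$C_{p,q}$ and $C_s$ are the interiors of compact manifolds with corners, to
which the forms $\omega(z_u,w)$ and $d\arg(z_v-z_u)$, respectively, extend
smoothly. The codimension one faces of the compactified $C_{p,q}$ are of two
kinds.

\begin{itemize}
\item[(A)] A cluster of $s\ge2$ of the points $z_u$ shrinks to a point $z$ of
the upper half-plane. The face is $C_s\times C_{p-s+1,q}$. If $z_u$ and $z_v$
are both in the cluster, then $\omega(z_u,z_v)$ becomes
$\frac1{2\pi}d\arg(z_v-z_u)$. In all other forms, the points of the cluster are
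replaced by $z$.

\item[(B)] A cluster made of $p'$ of the points $z_u$ and of the points
$t_{l+1},\dots,t_{l+q'}$ shrinks to a real point $t$, which has $l$ real points
to its left. Here $2p'+q'\ge2$, and at least one point stays outside the
cluster. The face is $C_{p'',q''}\times C_{p',q'}$, where $p''=p-p'$ and
$q''=q-q'+1$. If $z_u$ and $w$ are both in the cluster, then $\omega(z_u,w)$
becomes the same form on $C_{p',q'}$. If only $z_u$ is in the cluster, it
becomes zero. In all other forms, the points of the cluster are replaced
by $t$.
\end{itemize}

\subsection{An explicit formula}
Take odd variables $\theta^1,\dots,\theta^n$, anticommuting with each other and
with $1$-forms. To each point $z_u$ attach a copy $y_u$ of the coordinates on
$V^*$, with partial derivatives $\partial^u_1,\dots,\partial^u_n$. We treat the
$y$'s and the $\partial$'s as commuting symbols. The bracket
$\langle\ \rangle$ denotes the operation which applies all the $\partial$'s to
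the polynomial in the $y$'s and then sets $y=0$. The letters $x_i\in T(V)$
commute with everything except one another.

For each point $w$ of the configuration, put
\begin{equation}\label{Theta}
\Theta^i(w)=\theta^i+\sum_{u:\,z_u\ne w}\omega(z_u,w)\,\partial^u_i .
\end{equation}
These expressions anticommute. Define
\begin{gather*}
P_v=\tfrac12\,\Theta^i(z_v)\Theta^j(z_v)\,\alpha_{ij}(y_v),\qquad
X_l=\Theta^i(t_l)\,x_i,\\
\Omega_{p,q}=\langle P_1\cdots P_p\;X_1\cdots X_q\rangle .
\end{gather*}
The $P_v$ are even and central, and the $X_l$ are odd. The form $\Omega_{p,q}$
is closed and takes values in $V^{\otimes q}$. In each of its terms, the form
degree and the degree in $\theta$ add up to $2p+q$.

To integrate, we move the $\theta$'s to the left and keep the part of top form
degree. On $C_{p,q}$ this part is quadratic in $\theta$. So we can define
$r^{p,q}_{ij}=-r^{p,q}_{ji}\in V^{\otimes q}$ and $r_{ij}$ by
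\begin{equation}\label{def}
\int_{C_{p,q}}\Omega_{p,q}=\tfrac12\,\theta^i\theta^j\,r^{p,q}_{ij},
\qquad
r_{ij}=\sum_{2p+q\ge2}\frac{(-\hbar)^p}{p!}\,r^{p,q}_{ij}.
\end{equation}
Each $1$-form comes with one derivative, and more than $p\deg\alpha$
derivatives give zero. Hence only finitely many $q$ contribute for each $p$,
and $r_{ij}\in T(V)[[\hbar]]$.

For $p=0$ there are no $1$-forms, so only $q=2$ contributes, and
$r^{0,2}_{ij}=[x_i,x_j]$. For $p=1$, the primitives of the forms
$\omega(z_1,t_l)$ identify $C_{1,q}$ with the simplex
$0<\phi_1<\dots<\phi_q<1$. Therefore
\[
r^{1,q}_{ij}=\frac1{q!}\,
(\partial_{k_1}\cdots\partial_{k_q}\alpha_{ij})(0)\;x_{k_1}\cdots x_{k_q}.
\]
By Taylor's formula, $r_{ij}$ has the form \eqref{rel} with
\begin{equation}\label{first}
R_{ij}=\hbar\,\Sym(\alpha_{ij})+\mathcal O(\hbar^2).
\end{equation}

\subsection{The dual graphs}
Formula \eqref{def} is the formula of [Sh07, Section 2.7] with the sum over
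graphs carried out. Indeed, regard the $\theta^i$ as coordinates on $V[1]$, and
consider the polyvector field
$\K(\alpha)=\frac12\theta^i\theta^j\alpha_{ij}(\partial/\partial\theta)$. The
right-hand side of Shoikhet's relation is denoted
$d_\hbar(\xi_i\wedge\xi_j)$ in his paper. By definition, the coefficient of
$x_{k_1}\cdots x_{k_q}$ in it is the coefficient of $\theta^i\theta^j$ in
Kontsevich's sum over graphs, with $\hbar\K(\alpha)$ placed at the points $z_u$
and $\theta^{k_1},\dots,\theta^{k_q}$ at the real points.

In that sum, an edge from $z_u$ to $w$ uses up one $\partial/\partial\theta^m$
at $z_u$, which is our operation $\partial^u_m$. It removes one factor
$\theta^m$ at $w$, and it contributes $\omega(z_u,w)$ to the weight. Summing
over all choices of edges thus replaces each $\theta^m$ at $w$ by
$\Theta^m(w)$. All the $\partial/\partial\theta$ must be used up, which is our
evaluation at $y=0$. So $R_{ij}=d_\hbar(\xi_i\wedge\xi_j)$.

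The signs of the graded formality map are left implicit in [Sh07], and
\eqref{def} makes a definite choice. The remark in Section 2.1 covers every
other choice for which the construction of [Sh07] applies.

\section{The PBW property}

\subsection{A lemma}
In this subsection the $r_{ij}$ are any elements of the form \eqref{rel}.

\begin{lemma}
If \eqref{jac} holds, then $A$ is a PBW algebra.
\end{lemma}

\begin{proof}
Let $M=I/\hbar I$, and let $\pi\colon M\to T(V)$ be reduction modulo $\hbar$.
We construct a left inverse of $\pi$.

Let $s_\nu$ interchange the letters in positions $\nu$ and $\nu+1$ of a word.
If $w=a\,x_ix_j\,b$ with $x_i$ in position $\nu$, let $e_\nu(w)\in M$ be the
class of $a\,r_{ij}\,b$. These classes span $M$, and
$\pi e_\nu(w)=w-s_\nu w$. Define linear operators on $V^{\otimes N}\oplus M$ by
\[
\sigma_\nu(w,\mu)=(s_\nu w,\ \mu+e_\nu(w)),\qquad 1\le\nu<N .
\]
They satisfy the Coxeter relations of the symmetric group $S_N$. It suffices to
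check this on the second component.

First, $\sigma_\nu^2=1$ because $r_{ij}+r_{ji}=0$.

Next, let $\kappa\ge\nu+2$, and let $w=a\,x_ix_j\,b\,x_kx_m\,c$ with $x_i$ and
$x_k$ in positions $\nu$ and $\kappa$. The values of $\sigma_\kappa\sigma_\nu$
and $\sigma_\nu\sigma_\kappa$ on $(w,\mu)$ differ by the class of
\[
a\,r_{ij}\,b\,[x_k,x_m]\,c-a\,[x_i,x_j]\,b\,r_{km}\,c .
\]
This class is zero, since both terms are congruent to
$a\,r_{ij}\,b\,r_{km}\,c$ modulo $\hbar I$.

Finally, let $w=a\,x_ix_jx_k\,b$ with $x_i$ in position $\nu$. The values of
$\sigma_{\nu+1}\sigma_\nu\sigma_{\nu+1}$ and $\sigma_\nu\sigma_{\nu+1}\sigma_\nu$
on $(w,\mu)$ differ by the class of
\[
a\,(x_ir_{jk}+r_{ik}x_j+x_kr_{ij})\,b-a\,(r_{ij}x_k+x_jr_{ik}+r_{jk}x_i)\,b .
\]
This class is zero by \eqref{jac}.

So $S_N$ acts on $V^{\otimes N}\oplus M$, and it fixes $M$ pointwise. Let $h(w)$
be the $M$-component of the average of $(w,0)$ over $S_N$. Taking all $N$, we
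get a linear map $h\colon T(V)\to M$. The vectors $(w,0)$ and
$\sigma_\nu(w,0)=(s_\nu w,e_\nu(w))$ have the same average, whence
$h(w)-h(s_\nu w)=e_\nu(w)$. This says that $h\pi=\mathrm{id}$.

Thus $\pi$ is injective, that is, $I\cap\hbar\,T(V)[[\hbar]]=\hbar I$. It
follows that multiplication by $\hbar$ is injective on $A$. Hence
multiplication by $\hbar^N$ identifies $A/\hbar A=S(V)$ with
$\hbar^NA/\hbar^{N+1}A$, and $\gr A=S(V)[\hbar]$.
\end{proof}

\begin{remark}
With the formality theorem granted, the proof ends here. The construction of
[Sh07] then provides a derivation $D=d+\mathcal O(\hbar)$ of degree $1$ with
$D^2=0$. It acts on series in $\hbar$ over the free algebra on generators
$x_i,\xi_{ij},\xi_{ijk},\dots$ of degrees $0,-1,-2,\dots$, and the relations are
$r_{ij}=\pm D\xi_{ij}$. By degree, $Dx_i=0$, and
\[
\pm D\xi_{ijk}=[x_i,\xi_{jk}]+[x_j,\xi_{ki}]+[x_k,\xi_{ij}]+\hbar\,\zeta ,
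\]
where every word in $\zeta$ consists of $x$'s and exactly one generator of
degree $-1$. Applying $D$ gives \eqref{jac}. This works for any sign convention
and any propagator for which formality holds. We do not use this remark below.
\end{remark}

\subsection{The vanishing lemma}
\begin{lemma}[Kontsevich]
Let $s=N+2\ge3$, and let each of $f_0,\dots,f_{2N}$ be a difference $z_v-z_u$
with $u\ne v$. Then
\[
\int_{C_s}d\arg f_0\wedge\dots\wedge d\arg f_{2N}=0 .
\]
\end{lemma}

\begin{proof}
We may assume $f_0=z_2-z_1$. Then $C_s$ is the product of a circle, with
coordinate $\arg f_0$, and of the open subset of $\C^N$ formed by the
configurations with $z_1=0$, $z_2=1$. The integrand is
$d\arg f_0\wedge\beta$, where $\beta=d\arg g_1\wedge\dots\wedge d\arg g_{2N}$
and the $g_e=f_e/f_0$ are affine functions on $\C^N$. Up to a set of measure
zero, we have to integrate $\beta$ over $Y=\{g_1\cdots g_{2N}\ne0\}$. The
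integral converges absolutely, because the original integrand extends smoothly
to a compact manifold with corners.

If the affine map $(g_1,\dots,g_{2N})$ is not injective, then $\beta=0$.
Otherwise the map
\[
L=(\log|g_1|,\dots,\log|g_{2N}|)\colon Y\to\R^{2N}
\]
is proper, so it has a degree. The Cauchy--Riemann equations give
$d\arg g_e=-d\log|g_e|\circ J$, where $J$ is the complex structure. As
$\det J=1$, the form $\beta$ is the pullback under $L$ of the standard volume
form. Thus
\[
\int_Y(\chi\circ L)\,\beta=\deg L\cdot\int_{\R^{2N}}\chi
\]
for every smooth $\chi$ with compact support. Let $\chi\ge0$ increase to $1$.
The left-hand side tends to the finite number $\int_Y\beta$, while
$\int\chi\to\infty$. Hence $\deg L=0$ and $\int_Y\beta=0$.
\end{proof}

\subsection{The Jacobi identity}
\begin{proposition}
The elements $r_{ij}$ defined by \eqref{def} satisfy \eqref{jac}.
\end{proposition}

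\begin{proof}
Since $\Omega_{p,q}$ is closed, its integrals over the codimension one faces add
up to zero. We compute them.

\emph{Faces of type (A) contribute zero.} For $s\ge3$ this follows from Fubini's
theorem and Lemma 2.2. Let $s=2$, and let the cluster be $\{z_1,z_2\}$. Both
$\omega(z_1,z_2)$ and $\omega(z_2,z_1)$ become the same form $\gamma$ on the
circle $C_2$, and
\[
\Theta^i(z_1)=\Theta^i+\gamma\,\partial^2_i,\qquad
\Theta^i(z_2)=\Theta^i+\gamma\,\partial^1_i,
\]
where $\Theta^i=\theta^i+\sum_{u>2}\omega(z_u,z)\partial^u_i$. Only the terms
containing $\gamma$ have nonzero integral over $C_2$. After the derivative that
accompanies $\gamma$ is applied, these terms of $P_1P_2$ are
\[
\tfrac12\,\gamma\,\Theta^i\Theta^j\Theta^k
\bigl(\alpha_{mi}(y_1)\,(\partial_m\alpha_{jk})(y_2)
+\alpha_{mi}(y_2)\,(\partial_m\alpha_{jk})(y_1)\bigr).
\]
The other factors of $\Omega_{p,q}$ involve $\partial^1$ and $\partial^2$ only
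through the sums $\partial^1_i+\partial^2_i$. By the chain rule, we may set
$y_1=y_2$ before applying them. The expression then vanishes by the Poisson
condition, because the $\Theta^i$ anticommute.

\emph{A face of type (B) inserts a relation.} On such a face, $\Theta^i(w)$ for
$w$ outside the cluster is just the expression \eqref{Theta} on $C_{p'',q''}$.
For $w$ in the cluster,
\[
\Theta^i(w)=\Theta^i(t)+\sum_{z_u\text{ in the cluster},\ z_u\ne w}
\omega(z_u,w)\,\partial^u_i .
\]
So the symbols $y_u$ and $\partial^u$ of the cluster occur only in the factors
of the cluster. After we apply $\langle\ \rangle$ in these symbols, the product
of these factors is $\Omega_{p',q'}$ with $\Theta^i(t)$ in place of $\theta^i$.
By \eqref{def}, integration over $C_{p',q'}$ turns it into
$\frac12\Theta^i(t)\Theta^j(t)\,r^{p',q'}_{ij}$.

It remains to find the sign. Put $\eta=(-1)^{q'(q-l-q')}$. Near the face, write
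the cluster as $t+\varepsilon c$ with $c\in C_{p',q'}$. Omitting the even
factors that come from the outer points $z_u$, the space of configurations is
oriented by
\begin{multline*}
dt_1\cdots dt_l\,(dt\,d\varepsilon\,o_{p',q'})\,dt_{l+q'+1}\cdots dt_q\\
=(-1)^l\eta\;(-d\varepsilon)\,dt_1\cdots dt_l\,dt\,dt_{l+q'+1}\cdots dt_q\;o_{p',q'} .
\end{multline*}
Dividing by the two-dimensional group brings no sign, and $-d\varepsilon$ points
outwards. So the face is oriented by $(-1)^l\eta\,o_{p'',q''}\,o_{p',q'}$. In
the integrand, moving the top form of $C_{p',q'}$ to the right past the odd
factors $X_{l+q'+1},\dots,X_q$ gives a second factor $\eta$. The two factors
$\eta$ cancel. Renumbering the outer points so that $t=t_{l+1}$, we find that
the face contributes
\[
(-1)^l\!\int_{C_{p'',q''}}\!\bigl\langle P_1\cdots P_{p''}\,X_1\cdots X_l\cdot
\tfrac12\Theta^i(t)\Theta^j(t)\,r^{p',q'}_{ij}\cdot X_{l+2}\cdots X_{q''}\bigr\rangle .
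\]

\emph{Summation.} Multiply Stokes' formula for $\Omega_{p,q}$ by
$(-\hbar)^p/p!$ and sum over $p$ and $q$. The points $z_u$ of the cluster can be
chosen in $\binom{p}{p'}$ ways, all with the same contribution, so the
coefficient splits as
$\frac{(-\hbar)^{p''}}{p''!}\cdot\frac{(-\hbar)^{p'}}{p'!}$. The data $(p',q')$
and $(p'',q'',l)$ vary independently, subject to $2p'+q'\ge2$, $2p''+q''\ge2$
and $0\le l<q''$. Counting derivatives as in Section 1.2 shows that only
finitely many terms are nonzero at each order in $\hbar$. The sum over
$(p',q')$ gives $r_{ij}$. Dropping the double primes, we obtain
\begin{multline}\label{stokes}
\sum_{p,q,l}\frac{(-\hbar)^p(-1)^l}{p!}\int_{C_{p,q}}
\bigl\langle P_1\cdots P_p\,X_1\cdots X_l\\
\cdot\tfrac12\Theta^i(t_{l+1})\Theta^j(t_{l+1})\,r_{ij}\cdot
X_{l+2}\cdots X_q\bigr\rangle=0 .
\end{multline}

For each $p\ge1$, the coefficient of any monomial in $\theta$ is $\hbar^p$ times
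a finite linear combination of products $a\,r_{ij}\,b$. So the terms with
$p\ge1$ together have coefficients in $\hbar I$. For $p=0$ there are no
$1$-forms, only $q=2$ contributes, and the terms $l=0,1$ give
\[
\tfrac12\,\theta^i\theta^j\theta^k\,(r_{jk}x_i-x_ir_{jk}) .
\]
For $i<j<k$, the coefficient of $\theta^i\theta^j\theta^k$ here is minus the
left-hand side of \eqref{jac}. That side is antisymmetric in $i,j,k$, so
\eqref{jac} holds for all indices.
\end{proof}

\subsection{}
Proposition 2.3 and Lemma 2.1, together with \eqref{first}, give the main
theorem of [Sh07].

\begin{theorem*}
Let $\alpha$ be a polynomial Poisson bivector on $V^*$, and let
$R_{ij}=\hbar\,\Sym(\alpha_{ij})+\mathcal O(\hbar^2)$ be the series defined by
the Kontsevich integrals \eqref{def}. Then the algebra $A_\alpha$ with
generators $x_1,\dots,x_n$ and relations $[x_i,x_j]=R_{ij}$ is a PBW
algebra.\qed
\end{theorem*}

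\begin{example}
Let $\alpha$ be homogeneous of degree $\delta$. Counting derivatives shows that
$r^{p,q}_{ij}=0$ unless $2p+q-2=p\delta$. For $\delta=2$ this means $q=2$, so
the relations are quadratic.

For $\delta=1$, the space $V$ is a Lie algebra and $p+q=2$. The integral with
$(p,q)=(2,0)$ is a multiple of
$\theta^i\theta^j\,\partial_m\alpha_{ki}\,\partial_k\alpha_{mj}$, which is zero
by symmetry. Hence $R_{ij}=\hbar\alpha_{ij}$. The algebra
$B=T(V)[\hbar]/(r_{ij})$ is graded by $\deg x_i=\deg\hbar=1$. By the theorem,
the ordered monomials form a basis of $B/\hbar^NB=A_\alpha/\hbar^NA_\alpha$ over
$\C[\hbar]/(\hbar^N)$ for every $N$. Since $\hbar^NB$ vanishes in degrees below
$N$, they form a basis of $B$ over $\C[\hbar]$. Setting $\hbar=1$ gives the
classical PBW theorem.
\end{example}

\end{document}
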